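\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\fc{\mathfrak c}
\newcommand\ff{\mathfrak f}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fn{\mathfrak n}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\id{\mathrm{id}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Up{\Upsilon}

\begin{document}

\title[Higher symmetry gaps]{The higher symmetry gaps in conformal, projective, affine and pseudo-Riemannian geometry}
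\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Egorov's lacuna problem asks which integers fail to be the dimension of the symmetry algebra of a geometric structure of a given kind. For affine connections, projective structures, and metrics and conformal structures of every signature in dimension $n$, we exhibit a series of $\sqrt{2n}+O(1)$ gaps and determine both endpoints of each exactly. Apart from the first gap and the range below $4n$, the series contains every gap longer than a constant multiple of $\sqrt n$. In all four geometries the number of forbidden dimensions is $\frac{2\sqrt2}{3}n^{3/2}+O(n^{5/4})$. The proof combines a normal form for highly symmetric structures with a bound on linear syzygies.
\end{abstract}

\maketitle

\section{Introduction}

Fix a class of geometric structures in dimension $n$, and let $\Sigma$ be the set of dimensions of their local symmetry algebras. Its largest element $D$ belongs to the flat model. A \emph{gap}, or \emph{lacuna}, is an open interval between consecutive elements of $\Sigma$ that contains an integer. The problem of finding the gaps goes back to Lie and Fubini and was pursued systematically by Egorov; see \cite{EoM,Kr}.

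Kruglikov and The \cite{KT} found the \emph{first} gap, the one just below $D$, for all complex and split-real parabolic geometries with simple model group. Much less is known further down. The exception is Riemannian geometry, where Mann \cite{Ma1,Ma2} used compact transformation groups to find a number of gaps that grows with $n$. For the other geometries in Table \ref{F:known} the isotropy need not be reductive, and as far as we know only a bounded number of gaps had been determined. Related results on Levi-Civita connections and on conformal groups are in \cite{KM,MM}.

\begin{table}[h]
\small
\begin{tabular}{|l|l|l|}\hline
Geometry & Known gaps & Reference\\ \hline\hline
Riemannian & about $\sqrt{2n}$ main gaps, and finer ones & Mann \cite{Ma1,Ma2}\\
Pseudo-Riemannian & the first few & Egorov \cite{Eg2,EoM}\\
Affine & three, down to $n^2-2n+5$ & Egorov, see \cite{EoM}\\
Projective & the first, down to $n^2-2n+5$ & Egorov \cite{Eg1}\\
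Conformal & the first, in every signature & \cite{KT}, Doubrov--The \cite{DT}\\ \hline
\end{tabular}
\medskip
\caption{Earlier results}\label{F:known}
\end{table}

We treat torsion-free affine connections, projective structures, and metrics and conformal structures of signature $(p,q)$, where $p\le q$. Put $c_1=0$, $c_2=1$, and
\[
c_k=\begin{cases}\frac{k^2+1}{2},& k\ge3\text{ odd},\\[2pt] \binom k2+2,& k\ge4\text{ even},\end{cases}
\qquad
\epsilon_k=\begin{cases}k,& k\le p,\ k\text{ even},\\ 1,& 3\le k\le p,\ k\text{ odd},\\ 0,&\text{otherwise}.\end{cases}
\]
For $k\ge k_0$, the \emph{$k$-th band} is the interval $[L_k,U_k]$ given in Table \ref{F:bands}.

\begin{table}[h]
\renewcommand\arraystretch{1.4}
$\begin{array}{|l|c|c|c|c|}\hline
\text{Geometry}&D&k_0&L_k&U_k\\ \hline\hline
\text{Affine}&n^2+n&1&(n+1)(n-k)&n^2-(k-1)n+c_k\\
\text{Projective}&n^2+2n&3&n(n-k+1)&n^2-(k-1)n+c_k\\
\text{Metric}&\binom{n+1}2&1&\binom{n-k+1}2&L_k+\binom{k+1}2+\epsilon_k\\
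\text{Conformal}&\binom{n+2}2&2&\binom{n-k+1}2&L_k+\binom{k+1}2+\epsilon_k+\min(p,1)\\ \hline
\end{array}$
\medskip
\caption{The bands of symmetry dimensions}\label{F:bands}
\end{table}

Our main results are the following.

\begin{thm}\label{T:main}
Let $k\ge k_0$. Assume $n\ge4k$ in the affine and projective cases, and $n\ge\max(8k,20)$ in the metric and conformal cases. Then $L_k,U_k\in\Sigma$, and every $s\in\Sigma$ with $U_k<s<D$ lies in $[L_j,U_j]$ for some $k_0\le j<k$. In particular, for $k>k_0$ the interval $(U_k,L_{k-1})$ is a gap whenever it contains an integer.
\end{thm}

We call these the \emph{principal gaps}. There are $\sqrt{2n}+O(1)$ of them. If $n\ge28$ in the first two cases, or $n\ge96$ in the last two, the assumption on $n$ holds for every $k$ with $L_{k-1}-U_k\ge2$. For example, the principal gaps of projective geometry begin with
\[
(n^2-3n+8,\ n^2-2n),\quad(n^2-4n+13,\ n^2-3n),\quad(n^2-5n+17,\ n^2-4n).
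\]
The numbers $U_{k_0}$ are the known submaximal dimensions, and the metric case with $p=0$ is a local form of Mann's theorem.

The principal gaps account for almost all forbidden dimensions.

\begin{thm}\label{T:count}
There is an absolute constant $C$ such that, in each of the four geometries and in every signature:
\begin{enumerate}
\item[(a)] every integer $s$ with $4n\le s\le D-\sqrt2\,n^{3/2}-Cn^{5/4}$ belongs to $\Sigma$;
\item[(b)] every gap above $4n$ of length greater than $C\sqrt n$ is the first gap or a principal gap;
\item[(c)] the number of integers in $[0,D]\setminus\Sigma$ is $\frac{2\sqrt2}{3}n^{3/2}+O(n^{5/4})$.
\end{enumerate}
\end{thm}

Shorter gaps do occur inside the bands (Remark \ref{R:short}), and we do not list them all. Nor do we treat parabolic geometries other than the conformal and projective ones.

In \S\ref{S:red} we show that a highly symmetric structure has a large standard ideal in its isotropy algebra, and that it has a normal form in a small number $k$ of essential variables. The lower bound $L_k$ follows easily. The upper bound is the main difficulty. In \cite{KT} the curvature is degenerated to an extremal weight vector, but that degeneration forgets $k$. In \S\ref{S:ann} we apply their semicontinuity idea to the \emph{space of partial derivatives} of the normal form, whose dimension survives degeneration. Symmetries then become linear syzygies, which we count by the standard method of leading monomials. Compare Green's work on linear syzygies \cite{Gr}, and see \cite{CGLV,HZ} for the related problem of maximally symmetric concise $3$-tensors. The upper bounds are proved in \S\ref{S:upper}. In \S\ref{S:models} we give the models and prove both theorems.

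\smallskip
{\bf Conventions:} Structures are real-analytic germs. For metrics, ``flat'' means of constant curvature. The projective or conformal Weyl tensor is denoted by $W$. We use the first fundamental theorem of invariant theory \cite{We} for two vector variables, and two standard consequences of Dynkin's classification \cite{Dy}:
\begin{enumerate}
\item[(D1)] An irreducible subalgebra of $\fsl(m,\bbC)$ other than $\fsl(m,\bbC)$ and $\fsp(m,\bbC)$ has dimension at most $\binom m2$.
\item[(D2)] A proper irreducible subalgebra of $\fso(m,\bbC)$ has dimension at most $\frac{m^2}4+5$.
\end{enumerate}
The \emph{support} of a family of polynomials or power series in $(x,v)\in V\times V$ is the smallest subspace $A\subset V^*$ such that all its members depend only on the values $\alpha(x),\alpha(v)$ for $\alpha\in A$.

\section{A reduction theorem}\label{S:red}

\subsection{Isotropy algebras in a nutshell}

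Let $\ff$ be the symmetry algebra of a non-flat structure. Its dimension does not change when the base point moves \cite{No,Am}. We may therefore choose a base point $o$ at which the orbit dimension and the rank of $W$ are maximal. In the affine case we also require the symmetrized Ricci tensor to have maximal rank. In the projective and conformal cases we require $o$ to be regular in the sense of \cite[\S2.4]{KT}. All these conditions hold on an open dense set.

Extend the structure holomorphically. Let $V$ be the complex tangent space at $o$, and let $\fh$ be the complexified isotropy algebra. An element $\xi\in\fh$ is determined by $X=d\xi_o\in\fgl(V)$. For projective and conformal structures this is the prolongation-rigidity theorem of \cite[\S2.4, \S3.4]{KT}, valid at regular points with $W\ne0$. We thus regard $\fh$ as a subalgebra of $\fgl(V)$. The differentials of the first integrals of $\ff$ vanish on $\fh V$, so
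\begin{equation}\label{E:dim}
\dim\fh+\dim(\fh V)\le\dim\ff\le\dim\fh+n .
\end{equation}

Put $\fh^0=\fh\cap\fso(V)$ in the metric and conformal cases, and $\fh^0=\fh$ otherwise. A \emph{representative} is a connection $\nabla$ in the projective class, or a metric $g$ in the conformal class. In the affine and metric cases it is the structure itself. Given a representative and $\xi\in\fh^0$, define a $1$-form $\psi$ by
\[
(\mathcal L_\xi\nabla)_vw=\psi(v)w+\psi(w)v,\qquad\text{respectively}\qquad \mathcal L_\xi g=2\phi g,\quad\psi=d\phi,
\]
and set $\Up_X=\psi_o$. Then $\Up:\fh^0\to V^*$ is a cocycle. Changes of representative in a projective or conformal class alter it by arbitrary coboundaries $X\mapsto X\gamma$. In the affine and metric cases $\Up=0$.

\begin{lemma}\label{L:lin}
If $\Up$ is a coboundary on a subalgebra $\fk\subset\fh^0$, then $\fk$ preserves a representative. This applies to every semisimple $\fk$.
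\end{lemma}

\begin{proof}
Only the two parabolic cases need proof. The hypothesis says that $\fk$ fixes the value at $o$ of a compatible connection. Such values correspond to the $G_0$-orbits in the fibre over $o$ of the Cartan bundle \cite[Ch.~5]{CS}. At a point of the fixed orbit, the Cartan connection maps $\fk$ into $\mathfrak g_0$. Hence $\fk$ consists of linear vector fields in the exponential coordinates defined by that point. In these coordinates, take the representative with $\Gamma^i_{ij}=0$, respectively with constant $\det g$. The last claim is Whitehead's lemma.
\end{proof}

\subsection{Affine and projective structures}

For a connection in its normal coordinates at $o$, put $F(x,v)=\Gamma_x(v,v)\in V$. The isotropy algebra of the connection is the annihilator of $F$ in $\fgl(V)$.

\begin{prop}\label{P:red1}
Let $n\ge4$ and $\dim\ff>\frac34n^2+n$. There are $\fh$-invariant subspaces $A\subset V^*$ and $B\subset V$, of dimensions $a,b<n/2$, with the following properties.
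\begin{enumerate}
\item[(a)] $\fn=B^\perp\otimes A^\perp$ is an ideal of $\fh$ and preserves a representative.
\item[(b)] Every $\fn$-invariant $V$-valued series on $V\times V$ is uniquely of the form
\begin{equation}\label{E:nf}
F=F^B+f\,x+f'\,v,
\end{equation}
where $F^B$ is $B$-valued, $f,f'$ are scalar, and all three have support in $A$.
\item[(c)] For the series $F$ of any $\fn$-invariant representative, the $b$ components of $F^B$ are linearly independent, and together with $f,f'$ they have support exactly $A$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{E:dim}, $\fh$ has codimension less than $n^2/4$ in $\fgl(V)$. Let $m=m_1\ge m_2\ge\dots$ be the dimensions of the composition factors of $V$. The codimension is at least $\sum_{i<j}m_im_j$, so $m>n/2$. If the action on the first factor did not contain $\fsl(m)$, then by (D1) the codimension would be at least $m(n-m)+\binom m2-1\ge n^2/4$. So a Levi subalgebra of $\fh$ has an ideal $\fl\cong\fsl(m)$, which acts trivially on the smaller factors. Thus $V=V'\oplus V''$ with $\fl=\fsl(V')$ and $m\ge3$.

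Decomposing $\fh$ under $\fl$ gives
\[
\fh=\fl\oplus(V'^*\otimes V_1)\oplus(V_2\otimes V')\oplus\mathfrak z,\qquad V_1\subset V'',\quad V_2\subset V''^*,
\]
where $\mathfrak z$ centralizes $\fl$ and so preserves $V_1$ and $V_2$. Define $A^\perp=V'\oplus V_1$ and $B^\perp=V'^*\oplus V_2$. These subspaces are $\fh$-invariant.

By invariant theory, an $\fl$-invariant series is uniquely of the form $F''+fx+f'v$, where $F''$ is $V''$-valued and $F'',f,f'$ have support in $V''^*$. It is invariant under $V'^*\otimes V_1$ exactly when these three series are constant along $V_1$ in both variables. It is invariant under $V_2\otimes V'$ exactly when $V_2$ annihilates $F''$. This proves (b).

Take an $\fl$-invariant representative. By the form just found, $\id_{V'}$ preserves it too. Now $\fgl(V')$, $V'^*\otimes V_1$ and $V_2\otimes V'$ generate $\fn$, so $\fn\subset\fh$. It is the kernel of the action on $A\oplus B$, hence an ideal. The cocycle $\Up$ vanishes on $\fgl(V')$ and is therefore $\fgl(V')$-equivariant. So it vanishes on $V_2\otimes V'$, and $\Up_{\eta\otimes e}=-\gamma(e)\eta$ on $V'^*\otimes V_1$ for some $\gamma\in V''^*$. Thus $\Up_X=X\gamma$ on generators of $\fn$, and Lemma \ref{L:lin} gives (a).

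If (c) failed, then \eqref{E:nf} would hold for a smaller pair $(A',B')$. Then $B'^\perp\otimes A'^\perp$ would annihilate $F$ and lie in $\fh$, contrary to the definition of $V_1$ and $V_2$.
\end{proof}

We call $k=a+b$ the \emph{index} and $\fc=\fh/\fn\subset\fgl(A)\oplus\fgl(B)$ the \emph{core}. If $k=0$ then $F=0$, so $1\le k<n$. Since $\dim\fn=(n-a)(n-b)$ and $\fn V=A^\perp$, \eqref{E:dim} gives
\begin{equation}\label{E:band1}
ab-a\ \le\ \dim\ff-n^2+(k-1)n\ \le\ ab+\dim\fc .
\end{equation}

\subsection{Metric and conformal structures}

For a metric in its normal coordinates, put $F(x,v)=g_x(v,v)$. Again its isotropy algebra is the annihilator of $F$. Write $\langle\cdot,\cdot\rangle=g_o$ and identify $\fso(V)$ with $\Lambda^2V$.

\begin{prop}\label{P:red2}
Let $n\ge20$ and $\dim\ff>\frac38n^2+\frac34n+1$. There is an $\fh$-invariant subspace $A\subset V^*$, defined over $\bbR$ and of dimension $k<2n/3$, with the following properties.
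\begin{enumerate}
\item[(a)] $\fn=\Lambda^2A^\perp$ is an ideal of $\fh$ and preserves a representative. The space $A^\perp$ contains a non-degenerate subspace of dimension at least $7$.
\item[(b)] Every $\fn$-invariant scalar series on $V\times V$ is uniquely a series in $\langle x,x\rangle$, $\langle x,v\rangle$, $\langle v,v\rangle$ whose coefficients have support in $A$.
\item[(c)] For the series $F$ of any $\fn$-invariant representative, these coefficients have support exactly $A$.
\end{enumerate}
\end{prop}

\begin{proof}
The codimension of $\fh^0$ in $\fso(V)$ is less than $\delta=n(n-2)/8$. Let $N$ be a maximal $\fh^0$-invariant isotropic subspace, of dimension $r$. Its stabilizer has codimension $r(n-2r)+\binom r2$. This concave function of $r$ equals $\delta$ at $r=(n-2)/6$ and at $r=n/2$, so $r<n/6$.

The module $N^\perp/N$, of dimension $n'=n-2r$, is an orthogonal sum of irreducible modules. Let $m$ be the largest of their dimensions. Suppose that $m\le n'/2$, or that the action on the largest summand is not all of $\fso(m)$. Using (D2) in the second case, the image of $\fh^0$ in $\fso(n')$ has codimension at least $n'^2/4-n'/2-5$. The total codimension is then at least $n^2/4-r^2/2-n/2-5>\delta$, a contradiction.

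Hence a Levi subalgebra has an ideal $\fl\cong\fso(m)$ with $m>n'/2>n/3$, so $m\ge7$. All other composition factors of $V$ have dimension less than $m$. Thus $V=V'\oplus V''$ orthogonally, with $\fl=\fso(V')$, and
\[
\fh=\fl\oplus(V'\wedge V_1)\oplus\mathfrak z,\qquad V_1\subset V'',\quad[\mathfrak z,\fl]=0 .
\]
Put $A^\perp=V'\oplus V_1$. It is $\fh$-invariant. It is also the smallest $\fh^0$-submodule having a composition factor of dimension $m$, so it is defined over $\bbR$.

The ideal $\fn$ is generated by $\fl$ and $V'\wedge V_1$. For an $\fl$-invariant representative, equivariance gives $\Up_X=X\gamma$ on these generators, with $\gamma\in V''^*$. This proves (a). An $\fl$-invariant series is uniquely a series in the three inner products with coefficients supported in $V''^*$. It is invariant under $V'\wedge V_1$ exactly when these coefficients are constant along $V_1$. This proves (b), and (c) follows as in Proposition \ref{P:red1}.
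\end{proof}

Here $k$ is the \emph{index} and $\fc=\fh^0/\fn\subset\fgl(A)$ is the \emph{core}. Index $0$ would force flatness. From \eqref{E:dim},
\begin{equation}\label{E:band2}
L_k\ \le\ \dim\ff\ \le\ L_k+k+\dim\fc+\dim(\fh/\fh^0).
\end{equation}

\section{Annihilator analysis}\label{S:ann}

In this section $A$ is a complex vector space of dimension $k\ge1$, and $\mathcal P$ is the ring of polynomials in $(x,v)\in A^*\times A^*$. The algebra $\fgl(A)$ acts on $\mathcal P$ by derivations.

\subsection{Counting linear syzygies}

For $N\ge1$ define
\[
\mu:A\otimes(\mathcal P^N\oplus\mathcal P^N)\to\mathcal P^N,\qquad\alpha\otimes(G,H)\mapsto\alpha(x)G+\alpha(v)H .
\]

\begin{lemma}\label{L:syz}
Let $E\subset\mathcal P^N\oplus\mathcal P^N$ be a subspace of dimension $d$. The kernel of $\mu$ on $A\otimes E$ has dimension at most $\binom{d+1}2$. The inequality is strict if $E$ contains a nonzero element $(0,H)$.
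\end{lemma}

\begin{proof}
Fix a basis $\alpha_j$ of $A$, and write $x_j=\alpha_j(x)$, $v_j=\alpha_j(v)$. The dimension of the kernel is upper semicontinuous in $E$ and invariant under the diagonal torus. The extra hypothesis is closed and invariant. Passing to a fixed point in the closure of the torus orbit, we may assume that $E$ is a sum of weight spaces.

Choose a monomial order on $\mathcal P^N$, and denote leading monomials by $G_*,H_*$. Any two filtrations of a vector space have a common adapted basis. So each weight space of $E$ has a basis of elements $u=(G,H)$ in which the nonzero $G$ have distinct leading monomials, and so do the nonzero $H$. Under the extra hypothesis some basis element has $G=0$.

The leading monomial of $\mu(\alpha_j\otimes u)$ is the larger of $x_jG_*$ and $v_jH_*$, unless these coincide. For each $u$ they coincide for at most one $j$, and for none if $G=0$. Discard these pairs $(j,u)$.

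Among the remaining pairs, those with the same $u$ have different weights. We claim that, for $u\ne u'$, the pairs $(j,u)$ and $(j',u')$ have the same leading monomial for at most one choice of $(j,j')$. If $u$ and $u'$ have different weights, the difference determines $(j,j')$. If they have the same weight, then $j=j'$, and the coincidence reads either $x_jG_*=v_jH'_*$ or $v_jH_*=x_jG'_*$. Each equation determines $j$. Since these monomials are leading, the first implies $G_*>G'_*$ and the second implies $G'_*>G_*$. So only one of them can occur, which proves the claim.

We obtain at least $kd-d-\binom d2$ distinct leading monomials, and one more under the extra hypothesis. This bounds the rank of $\mu$ from below.
\end{proof}

\begin{cor}\label{C:step}
Let $A'\subset A$, let $\mathcal F\subset\mathcal P$, and put $A''=A'+\supp\mathcal F$ and $d=\dim A''/A'$. Consider the endomorphisms of $A$ that vanish on $A'$ and annihilate $\mathcal F$. Their restrictions to $A''$ form a space of dimension at most $\binom{d+1}2$.
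\end{cor}

\begin{proof}
Replace $\mathcal F$ by a finite subfamily $G\in\mathcal P^N$ with the same support. Complete a basis of $A'$ to one of $A''$ by $y_1,\dots,y_d$. The pairs $u_i=(\partial G/\partial y_i(x),\,\partial G/\partial y_i(v))$ are linearly independent, and $X\cdot G=\mu(\sum_iXy_i\otimes u_i)$.
\end{proof}

Everything in this section applies to power series through their homogeneous components. We shall also use the following observation: a nonzero projection of $A$, including the identity, cannot annihilate a family with support $A$.

\subsection{Maximizing the annihilator}

\begin{prop}\label{P:ann}
Let $\fc\subset\fgl(A)$ be a subalgebra annihilating a family with support $A$.
\begin{enumerate}
\item[(a)] Either $\fc=\fsp(A)$ for some symplectic form, or $\dim\fc\le\binom k2+1$. If $k=1$, then $\fc=0$.
\item[(b)] If $\fc$ annihilates a nonzero element of $S^2A$ or of $S^2A^*$, then $\dim\fc\le\binom k2$.
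\end{enumerate}
\end{prop}

\begin{proof}
The case $k=1$ is clear, so let $k\ge2$. For an invariant subspace $A'$ of dimension $j$, the kernel $\fk$ of the restriction to $A'$ has dimension at most $\binom{k-j+1}2$, by Corollary \ref{C:step}. Moreover,
\begin{equation}\label{E:k0}
\fk=0\quad\text{if }j=k-1\ge2\text{ and }\fc|_{A'}\supset\fsp(A').
\end{equation}
Indeed, under a Levi factor $\fsp(j)$, the kernel is a submodule of $\Hom(A/A',A)\cong A'\oplus\bbC$ of dimension at most $1$. If it were nonzero, it would contain a projection.

(a) Let $A'$ be a minimal nonzero invariant subspace. If $j=1$, the bound is immediate. Suppose that $j\ge3$ and $\fc|_{A'}\supset\fsl(A')$. Two vectors have no non-constant $\fsl(j)$-invariants, so a Levi factor $\fsl(j)$ acts nontrivially on $A/A'$. Hence $k\ge2j$, and $j^2+\binom{k-j+1}2\le\binom k2$.

In the remaining cases (D1) gives $\dim\fc|_{A'}\le\binom{j+1}2+1$. For $2\le j\le k-2$ we get
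\[
\dim\fc\le\tbinom{k+1}2+1-j(k-j)\le\tbinom k2+1 .
\]
For $j=k-1$, either \eqref{E:k0} applies or $\dim\fc\le\binom j2+2$. For $j=k$, the algebra $\fc$ is irreducible and does not contain the identity, so (D1) applies directly.

(b) We first prove the bound when $\fc$ annihilates a non-constant polynomial whose support $A'$ has dimension $j<k$. If $j=1$, then $\fc=\fk$ and we are done. Otherwise write $\dim\fc|_{A'}=\binom j2+e$, so that
\[
\dim\fc\le\tbinom k2+e-(j-1)(k-j).
\]
By (a), either $e\le1$, or $\fc|_{A'}=\fsp(A')$ and $e=j$. This gives the bound except in the symplectic case with $j=k-1$, where \eqref{E:k0} gives it.

An element of $S^2A$ either has smaller support or forces $\fc\subset\fso(k)$. For $0\ne h\in S^2A^*$ we use induction on the rank of $h$.

If $h=w\otimes w$, then $\fc$ commutes with differentiation along $w$ in $x$ and in $v$. Among the homogeneous components of the family and their iterated derivatives along $w$, take a nonzero one of least positive degree. If it is linear, $\fc$ annihilates a nonzero element of $A$. Otherwise both its derivatives vanish, so its support lies in $w^\perp$. In either case the first step applies.

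If $h$ has rank at least $2$, choose $\beta\in A$ with $h(\beta,\beta)\ne0$. Its annihilator in $\fc$ has codimension at most $k-1$ and acts faithfully on the $h$-orthogonal complement of $\beta$. Expand the family in powers of $\beta(x),\beta(v)$. The coefficients are annihilated, and their support is this complement. By induction, $\dim\fc\le k-1+\binom{k-1}2$.
\end{proof}

\subsection{Allowing for a cocycle}

The isotropy of a projective or conformal structure is not known in advance to preserve a representative. The next lemma bounds the cost of passing to a subalgebra that does.

\begin{lemma}\label{L:gauge}
Let $T\ne0$ and $T_1$ be polynomials, and put $A'=\supp T$. Let $\fk\subset\fgl(A)$ be a subalgebra vanishing on $A'$ such that $X\cdot T_1=4\Up_X(v)T$, with $\Up_X\in A$, for all $X\in\fk$. Choose $\gamma\in A$ so that
\[
A''=A'+\supp J,\qquad J=T_1-4\gamma(v)T,
\]
has minimal dimension, and put $d=\dim A''/A'$. Then $\fk''=\{X\in\fk:X|_{A''}=0\}$ has codimension at most $\binom d2+2d$ in $\fk$, and $\Up_X=X\gamma$ on $\fk''$.
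\end{lemma}

\begin{proof}
Form $y_i$ and $u_i$ from $J$ as in Corollary \ref{C:step}, and put $u_0=(0,T)$. Then $u_0,\dots,u_d$ are linearly independent. Otherwise we could arrange $u_1=\lambda u_0$, and $J-\lambda y_1(v)T$ would not involve $y_1$, against minimality. For $X\in\fk$,
\begin{equation}\label{E:syz}
\textstyle\sum_{i\ge1}Xy_i\otimes u_i-4(\Up_X-X\gamma)\otimes u_0\in\ker\mu .
\end{equation}
Both claims follow, the first from the strict case of Lemma \ref{L:syz}.
\end{proof}

\section{Upper bounds for the symmetry dimension}\label{S:upper}

\subsection{Affine and projective structures}

\begin{thm}\label{T:up1}
Under the hypotheses of Proposition \ref{P:red1}, the index satisfies $k\ge k_0$, and $L_k\le\dim\ff\le U_k$.
\end{thm}

\begin{proof}
Fix an $\fn$-invariant representative and put $J_j(x,v)=(\nabla^j_{v,\dots,v}W)(x,v)v$. At $o$ these polynomials decompose as in \eqref{E:nf}.

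If $J_0^B=0$, then $W_o=0$ because $W$ is trace-free, and so $W\equiv0$ by the choice of $o$. Planes through the origin of normal coordinates are then totally geodesic. Hence $F(x,v)$ lies in the span of $x$ and $v$, and $b=0$. Thus the conditions $b=0$, $J_0^B=0$ and $W\equiv0$ are equivalent.

A nonzero component of $J_0^B$ has bidegree $(1,2)$ and vanishes for $x=v$, so its support has dimension at least $2$. In the projective case we therefore have $b\ge1$ and $a\ge2$. This gives $k\ge k_0$, and \eqref{E:band1} gives the lower bounds. It remains to prove $ab+\dim\fc\le c_k$.

\smallskip
\emph{Case 1: $b=0$.} The structure is a non-flat, projectively flat affine connection. So
\[
R(u,w)z=P(w,z)u-P(u,z)w+(P(w,u)-P(u,w))z,
\]
where $\nabla P$ is symmetric in its first two arguments. Suppose $P$ were skew near $o$. Then $\nabla P=0$, and $0=(R(u,w)\cdot P)(u,w)=6P(u,w)^2$, so the connection would be flat. Hence the symmetric part of $P_o$ is a nonzero invariant element of $S^2A$. Proposition \ref{P:ann}(b), applied to $f,f'$, gives $\dim\fc\le\binom k2\le c_k$.

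\smallskip
For $b\ge1$, we first show that \emph{$\fc$ acts faithfully on $A$}. For $\xi\in\fh$ and any tensor field $Q$,
\[
(\mathcal L_\xi\nabla Q)_v=\nabla_v\mathcal L_\xi Q+S_v\cdot Q,\qquad S_v=\psi(v)\id+\psi\otimes v .
\]
Since $J_j$ has bidegree $(1,j+2)$ and $J_j(v,v)=0$, we have $S_v\cdot J_j\equiv-2(j+2)\psi(v)J_j$ modulo $v$. The form $\psi$ is $\fn$-invariant because $\fn$ is an ideal. Induction starting from $\mathcal L_\xi J_0=0$ now gives, at $o$,
\begin{equation}\label{E:J}
X\cdot J_0^B=0,\qquad X\cdot J_j^B=j(j+3)\Up_X(v)J_{j-1}^B+\sum_{i<j-1}p_{ij}(v)J_i^B ,
\end{equation}
where $\Up_X\in A$ and the $p_{ij}$ are scalar polynomials supported in $A$.

Suppose that $X|_A=0$, and put $Y=X|_B$. Then $Y^{j+1}J_j^B=0$, while $Y^jJ_j^B$ is a nonzero constant times $\Up_X(v)^jJ_0^B$. The kernels of the powers of $Y$ stabilize, so $\Up_X=0$. By Lemma \ref{L:lin}, $\bbC X+\fn$ preserves a representative, and Proposition \ref{P:red1}(c) forces $Y=0$.

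\smallskip
\emph{Case 2: $b\ge a-1$ and $b\ge1$.} Note that $\binom k2=ab+\binom a2+\binom b2$. If $b>a$, then $\dim\fc\le a^2\le\binom a2+\binom b2$.

Let $b\le a$. If $\fc\not\supset\fsl(A)$, then $\dim\fc\le a^2-a+1$, by (D1) in the irreducible case. This gives the bound $\frac{k^2+1}2$ for $b=a-1$, and $\binom k2+1$ for $b=a$. If $\fc\supset\fsl(A)$, the components of $J_0^B$ span the irreducible module $\ker(A\otimes S^2A\to S^3A)$. So $a(a^2-1)/3\le b\le a$. Thus $a=b=2$ and $ab+\dim\fc\le8=c_4$.

\smallskip
\emph{Case 3: $1\le b\le a-2$.} Choose a basis $\beta_1,\dots,\beta_b$ of $B^*$ with $T=\beta_1(J_0^B)\ne0$. The stabilizer $\fc'\subset\fc$ of the flag $\langle\beta_1\rangle\subset\langle\beta_1,\beta_2\rangle\subset\cdots$ has codimension at most $\binom b2$. It suffices to prove $\dim\fc'\le\binom a2+2$, because then $ab+\dim\fc\le\binom k2+2\le c_k$.

The algebra $\fc'$ preserves the line $\bbC T$ and hence $A'=\supp T$, of dimension $j\ge2$. A cubic is not $\fsp$-invariant, so $\dim\fc'|_{A'}\le\binom j2+2$ by Proposition \ref{P:ann}(a). The kernel $\fk$ of this restriction annihilates $T$, and so annihilates $\beta_1$. By \eqref{E:J}, Lemma \ref{L:gauge} applies with $T_1=\beta_1(J_1^B)$. Since $j\ge2$, it yields $A''$ and $\fk''$ with
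\[
\dim\fc'/\fk''\le\tbinom{\dim A''}2+2 .
\]
By Lemma \ref{L:lin}, the preimage of $\fk''$ in $\fh$ preserves a representative. Let $F$ now be the series of that representative.

For $1\le i\le b$ put $F_i=\beta_i(F^B)$ and $A_i=A''+\supp(F_1,\dots,F_i)$, and set $A_{b+1}=A$. Let $\fk_i\subset\fk''$ consist of the elements vanishing on $A_i$. As $\fk''$ annihilates $F_1$, Corollary \ref{C:step} gives $\dim\fc'/\fk_1\le\binom{a_1}2+2$, where $a_1=\dim A_1$.

For $i\ge2$ put $d_i=\dim A_i/A_{i-1}$. For $i\le b$ we have $\fk''\cdot F_i\subset\langle F_1,\dots,F_i\rangle$, and $\fk''$ annihilates $f,f'$. So
\[
\dim\fk_{i-1}/\fk_i\le i+\tbinom{d_i+1}2\quad(2\le i\le b),\qquad\dim\fk_b\le\tbinom{d_{b+1}+1}2 .
\]
If $d_i=0$ then $\fk_{i-1}=\fk_i$.

Suppose that exactly $s-1$ of the $d_i$ are positive. Together with $a_1-1$ they form a partition $e_1+\dots+e_s=a-1$ into positive parts. By convexity,
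\[
\sum_{t=1}^s\binom{e_t+1}2\le\binom{a-s+1}2+s-1=\binom a2-\sum_{t=2}^s(a-t).
\]
The extra terms $i$ are at most $s-1$ distinct positive integers not exceeding $b\le a-2$. Their sum is therefore at most $\sum_{t=2}^s(a-t)$. Adding up gives $\dim\fc'\le\binom a2+2$.
\end{proof}

\subsection{Metric and conformal structures}

We shall use the following fact. If $A^\perp$ contains a non-degenerate subspace of dimension $s$, then any $s$ vectors of $A^*=V/A^\perp$ have \emph{isotropic lifts}, that is, lifts spanning an isotropic subspace of $V$. Indeed, choose lifts orthogonal to the given subspace, and add vectors of that subspace having the opposite Gram matrix.

\begin{thm}\label{T:up2}
Under the hypotheses of Proposition \ref{P:red2}, the index satisfies $k\ge k_0$, and $L_k\le\dim\ff\le U_k$.
\end{thm}

\begin{proof}
We have $\dim\fh/\fh^0\le1$. The quotient vanishes for metrics, and also for conformal structures with $p=0$, where $|W_o|^2\ne0$. By \eqref{E:band2} it suffices to show
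\begin{equation}\label{E:goal}
\dim\fc\le\tbinom k2+\epsilon_k .
\end{equation}
The core preserves the inner product induced on $A$. If this vanishes, then $k\le p$, since $A$ is defined over $\bbR$. So Proposition \ref{P:ann} gives \eqref{E:goal} whenever $\fc$ annihilates a family with support $A$. This settles the metric case.

In the conformal case fix an $\fn$-invariant metric. Expand $W(x,v,x,v)$ and $(\nabla_vW)(x,v,x,v)$ at $o$ as in Proposition \ref{P:red2}(b), and let $T$ and $T_1$ be the terms free of inner products. These are the values on isotropic lifts. The Weyl module is irreducible and is spanned by the squares of the bivectors of isotropic planes. So a Weyl tensor vanishing on all isotropic planes is zero, and $T\ne0$. As $T(x,x)=0$, the support $A'$ of $T$ has dimension $j\ge2$. In particular $k\ge2$.

The computation leading to \eqref{E:J}, now with $S_vw=\psi(v)w+\psi(w)v-g(v,w)\psi^\sharp$ and evaluated on isotropic lifts, gives
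\[
X\cdot T=0,\qquad X\cdot T_1=4\Up_X(v)T,\qquad\Up_X\in A\qquad(X\in\fc).
\]
If $A'=A$ we are done. So assume that $d=k-j\ge1$ and $\dim\fc>\binom k2$.

Write $\dim\fc|_{A'}=\binom j2+e$, and apply Lemma \ref{L:gauge} to the kernel $\fk$ of this restriction. Put $d_1=\dim A''/A'$ and $d_2=d-d_1$. The preimage of $\fk''$ preserves a metric, so $\dim\fk''\le\binom{d_2+1}2$ by Proposition \ref{P:red2}(c) and Corollary \ref{C:step}. Hence
\[
\dim\fk\le\tbinom d2+2d,\qquad\dim\fc\le\tbinom k2+e-(j-2)d .
\]
Thus $e>(j-2)d\ge0$. By Proposition \ref{P:ann}, $A'$ is isotropic, and one of two cases occurs.

\smallskip
\emph{Case 1: $j\ge4$, $d=1$ and $\fc|_{A'}=\fsp(A')$.} Here $0<\dim\fk<j$. As in \eqref{E:k0}, $\fk$ contains a projection $X$ onto a line $\bbC y$ along $A'$. The polynomial $X\cdot T_1$ vanishes when $y(x)=y(v)=0$. So $\Up_X\in\bbC y$, and $\Up_X=X\Up_X$. Then $\bbC X+\fn$ preserves a metric, and $X$ annihilates a family with support $A$. This is impossible.

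\smallskip
\emph{Case 2: $j=2$.} Now $T=\omega(x,v)^2$, where $\omega$ spans $\Lambda^2A'$. So $\fc|_{A'}\subset\fsl(A')$ and $e\le2$. Since $A'$ is isotropic, $\omega\otimes\omega$ is a Weyl tensor. It agrees with $W_o$ on isotropic planes, so it equals $W_o$. By the choice of $o$, the kernel $K$ of $W$ is a subbundle of corank $2$ near $o$.

It follows that $\nabla W$ vanishes when two of its last four arguments lie in $K$. The Bianchi identity expresses $\nabla_{[a}W_{bc]de}$ through terms that each contain a factor $g$. So, on vectors of an isotropic subspace, $\nabla W$ also vanishes when its first argument and one other lie in $K$. Taking isotropic lifts of four vectors $x,v,w,w'$, with $w,w'$ annihilating $A'$, we find that $T_1(x+sw,v+tw')$ is affine in $(s,t)$. Thus $T_1$ has degree at most one in the variables outside $A'$.

Hence the $u_i$ in \eqref{E:syz} are supported in $A'$, and their independence forces $Xy_i\in A'$. So $\dim\fk\le2d_1+\binom{d_2+1}2$, and $\dim\fc>\binom k2$ implies
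\begin{equation}\label{E:small}
\tbinom{d_1}2+(d_1+1)d_2<e .
\end{equation}

Suppose $e=2$. Then $d\le2$, and $\fc$ has a subalgebra $\fsl_2$ acting as $\fsl(A')$. By Whitehead's lemma, some $T_1-4\gamma(v)T$ is invariant under it. If $A/A'$ is the standard module, this invariant has odd degree and so vanishes. If $A/A'$ is trivial, it is a polynomial in $\omega$ and the invariant variables $y$, at most linear in the latter and of bidegree $(2,3)$. So it has the form $y(v)\omega^2$. Either way $d_1=0$. Then $d=1$ and $\dim\fk=1<j$, and the argument of Case 1 gives a contradiction.

So $e=1$. Then \eqref{E:small} gives $k=3$ and $d_1=1$. Hence $\dim\fc=4$, $\fk=\Hom(A/A',A')$, and $\fc|_{A'}$ is a Borel subalgebra of $\fsl(A')$. If $A$ is isotropic, then $\epsilon_3=1$ and \eqref{E:goal} holds.

Otherwise, invariance under $\fk$ shows that $A'$ is the radical of $A$, so $\fc$ acts trivially on $A/A'$. Each element of the Borel subalgebra then has a lift $X\in\fc$ with $Xy_1=0$. Differentiating $X\cdot J=4(\Up_X-X\gamma)(v)T$ with respect to $y_1$ gives $X\cdot u_1\in\bbC u_0$. A Borel-invariant vector in a finite-dimensional $\fsl_2$-module is $\fsl_2$-invariant. By complete reducibility, $u_1$ is therefore $\fsl(A')$-invariant. Its entries have bidegrees $(1,3)$ and $(2,2)$, so $u_1\in\bbC(0,\omega^2)=\bbC u_0$, a contradiction.
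\end{proof}

\begin{cor}\label{C:index}
Let $n,k$ be as in Theorem \ref{T:main}. A non-flat structure with $\dim\ff>U_k$ has an index $j$ with $k_0\le j<k$, and $L_j\le\dim\ff\le U_j$.
\end{cor}

\begin{proof}
In the affine and projective cases, $U_k\ge n^2+n-kn\ge\frac34n^2+n$, so the index $j<n$ is defined. If $j>k$, then
\[
c_j-c_k\le\tfrac{j^2+1}2-\tbinom k2\le\tfrac12(j-k)(j+2k+1)\le(j-k)n,
\]
so $U_j\le U_k$.

In the other two cases, $U_k\ge\binom{n+1}2-k(n-k)\ge\frac38n^2+\frac34n+1$, so the index $j<2n/3$ is defined. If $j>k$, then $n-j-k\ge k+1$, and $U_k-U_j\ge(j-k)(n-j-k)-j\ge0$. Now apply Theorems \ref{T:up1} and \ref{T:up2}.
\end{proof}

\section{Local models and the distribution of gaps}\label{S:models}

\subsection{Affine and projective structures}

\begin{lemma}\label{L:aff}
Let $1\le k\le n$ and $t_1+\dots+t_r=k+1$, with all $t_i\ge1$. There is an affine connection with symmetry dimension $L_k+\sum\binom{t_i}2$.
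\end{lemma}

\begin{proof}
Split $k+1$ of the homogeneous coordinates of $\bbR P^n$ into blocks of sizes $t_i$, and let $q_i$ be the sum of squares in the $i$-th block. The function $(\sum q_i^2)^{1/4}$ defines a density on an open set. Take the connection in the flat projective class for which this density is parallel. Its symmetries are the projective fields that preserve the density up to a constant factor. They form an algebra isomorphic to the annihilator of $\sum q_i^2$ in $\fgl(n+1)$.

The $q_i$ form a regular sequence, so $\sum q_i\,X\cdot q_i=0$ implies $X\cdot q_i=\sum_j\lambda_{ij}q_j$ with $\lambda$ constant and skew. Setting the $i$-th block equal to zero gives $\lambda_{ij}=0$. So $X$ acts on the coordinates of the $i$-th block by an element of $\fso(t_i)$, and its values on the other $n-k$ coordinates are arbitrary.
\end{proof}

This realizes $L_k$ in the affine case. A single block realizes $U_1$ and $U_2$.

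\begin{lemma}\label{L:proj}
Let $3\le k\le n$ and $t_1+\dots+t_r=k-1$, with $r\ge2$ and all $t_i\ge1$. There is a projective structure with symmetry dimension $L_k+\sum\binom{t_i}2$.
\end{lemma}

\begin{proof}
Put $a=k-1$. Use coordinates $(y,z,\dots)$ on $\bbR^n$, where $z\in\bbR$ and $y=(y_1,\dots,y_r)\in\bbR^a$ is split into blocks of sizes $t_i$. Let $g_i=|dy_i|^2$ and $\phi_i=(|y_i|^2-1)^2$, with indices taken modulo $r$. Consider the connection $\Gamma=\sum_i\phi_{i+1}\,g_i\otimes\partial_z$. It is Ricci-flat, and $W=Q\otimes\partial_z$, where
\[
Q(u,x;v)=\sum_i\bigl(d\phi_{i+1}(u)\,g_i(x,v)-d\phi_{i+1}(x)\,g_i(u,v)\bigr).
\]
The affine fields that annihilate $y$ and commute with $\partial_z$ give $n(n-a)=L_k$ symmetries. The algebra $\bigoplus\fso(t_i)$ also acts. We show that there are no further symmetries.

For $x$ in the $i$-th block, $Q(u,x;x)=d\phi_{i+1}(u)|x|^2$. So at a generic point $Q(u,\cdot\,;\cdot)=0$ implies that all $d\phi_i(u)$ vanish. Taking $x$ and $v$ in blocks $i+1$ and $i$ then gives $dy(u)=0$. Hence every symmetry projects to a field $\eta$ on $\bbR^a$. Geodesics project to lines, so $\eta$ is projective. Moreover $\mathcal L_\eta Q=\lambda Q$ for some function $\lambda$.

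The zero set $Z\subset\bbC^a$ of $Q$ is given by the condition that each $y_i$ is zero or lies on the quadric $|y_i|^2=1$. It has codimension at least $2$, so $\lambda$ is a polynomial, and $\eta$ is tangent to every component of $Z$. Thus $\eta$ vanishes at the origin and is tangent to the quadric inside each block. Write $\eta=Xy+\theta(y)y$ with $X,\theta$ linear. Comparing the points $y$ and $-y$ of each quadric gives $\theta=0$ and $X\in\bigoplus\fso(t_i)$.

Finally, consider the symmetries with $\eta=0$ near a generic point. Their values span at most $n-a$ dimensions. An isotropy element among them has image in $\ker dy$ and annihilates $W$, so it annihilates $\partial_z$. These symmetries therefore span at most $(n-a)+(n-a)(n-1)=L_k$ dimensions.
\end{proof}

To realize $U_k$ for $k\ge3$, use coordinates $(y^1,\dots,y^a,z_1,\dots,z_b,\dots)$ and the connection $\Gamma(v,v)=\sum_iT_i(y,v)\,\partial_{z_i}$ with the following data. Here $v^i=dy^i(v)$, and $\omega$ is a symplectic form in $y^2,\dots,y^a$.
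\[
\renewcommand\arraystretch{1.3}
\begin{array}{|c|c|c|c|c|}\hline
k&(a,b)&T_i&\text{stabilizer of }\langle T_i\rangle\text{ in }\fgl(a)&\text{its dimension }h\\ \hline\hline
\text{odd}&(\frac{k+1}2,\frac{k-1}2)&v^1(y^1v^{i+1}-y^{i+1}v^1)&\text{stabilizer of }\langle y^1\rangle&a^2-a+1\\
\text{even}&(k-1,1)&v^1\omega(y,v)&\fgl(1)\oplus\mathfrak{csp}(a-1)&\binom a2+2\\ \hline
\end{array}
\]
These connections are homogeneous, since a translation in $y$ is compensated by adding quadratic functions of $y$ to the $z_i$. They are Ricci-flat, and $W(x,v)v$ is a nonzero constant multiple of $\Gamma_x(v,v)$. So the affine and the projective isotropy algebras both equal the annihilator of $W$, which has dimension $(n-a)(n-b)+h$. As $ab+h=c_k$, both symmetry dimensions equal $U_k$. For $k=3$ this is Egorov's model \cite{Eg1}.

\subsection{Metric and conformal structures}

Products of space forms are the models used by Mann. We need their conformal algebras as well.

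\begin{lemma}\label{L:prod}
Let $M=N\times M_1\times\dots\times M_r$ have at least two factors, each of dimension at least $2$ and of any signature. Suppose that the $M_i$ have constant curvature $1$. Suppose that $N$, which may be omitted, has no Killing fields and has the $2$-jet of a space of curvature $1$ at the base point. Then every conformal field is Killing, and the symmetry dimension is $\sum\binom{\dim M_i+1}2$.
\end{lemma}

A generic metric with the prescribed $2$-jet serves as $N$.

\begin{proof}
Let $V=\bigoplus V_i$ be the splitting into all the factors. At the base point the Schouten tensor is a scalar $s_i$ on $V_i$. So $W$ acts by $1-2s_i$ on $\Lambda^2V_i$ and by $-s_i-s_j$ on $V_i\wedge V_j$. The latter number differs from at least one of $1-2s_i$ and $1-2s_j$.

A nonzero element of $V_i\wedge V_j\subset\fso(V)$ maps both $\Lambda^2V_i$ and $\Lambda^2V_j$ nontrivially to $V_i\wedge V_j$. Therefore, if $X\in\mathfrak{co}(V)$ and $X\cdot W$ is block diagonal on $\Lambda^2V$, then $X$ preserves each $V_i$. Since $W$ is block diagonal everywhere, this injectivity statement persists at nearby points.

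For a conformal field $\xi$, the tensor $\nabla\xi\cdot W=\nabla_\xi W$ is block diagonal. So $\xi$ is a sum of fields on the factors. Their common conformal factor is constant, and it is zero because $M_1$ has curvature $1$.
\end{proof}

For $k\ge2$, the product $N^k\times M_1^{n-k}$ realizes $L_k$ in both geometries. The product of space forms of dimensions $k$ and $n-k$ realizes $L_k+\binom{k+1}2$. This equals $U_k$ for metrics when $\epsilon_k=0$, and for conformal structures when $p=0$. For metrics with $k=1$, the product $\bbR\times M_1^{n-1}$ realizes $U_1$. A warped product $\pm dt^2+\phi(t)^2g_0$, with $g_0$ of zero curvature and with non-constant scalar curvature, realizes $L_1$.

The remaining upper ends are realized by generalizations of the pp-waves in \cite[\S5.1]{KT}. For $2\le k\le p$ take
\[
g=2\sum_{i=1}^kdy^idz_i+T(y,dy)+\sum_{j=1}^{n-2k}\pm dx_j^2,\qquad
T(y,v)=\begin{cases}\omega(y,v)^2,&k\text{ even},\\ \sum_{i\ge2}(y^1v^i-y^iv^1)^2,&k\text{ odd},\end{cases}
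\]
where $\omega$ is symplectic on $\bbR^k$. This metric is homogeneous. Indeed, a translation in $y$ adds a symmetric tensor whose coefficients are affine in $y$, and such a tensor is absorbed by a change $z_i\mapsto z_i+\phi_i(y)$.

Put $A_*=\langle dy^i\rangle$. The isotropy contains $\Lambda^2A_*^\perp$ and the annihilator of $T$ in $\fgl(k)$. For even $k$ the latter is $\fsp(k)$. For odd $k$ it contains $\fso(k-1)$, the $k-1$ maps $y^i\mapsto y^1$, and $\operatorname{diag}(1,-1,\dots,-1)$. This gives $L_k+\binom{k+1}2+\epsilon_k$ Killing fields. There is also a proper homothety, with weights $1,3,2$ on $y,z,x$.

For conformal structures with $k>p\ge1$, take the Cahen--Wallach metric \cite{CW}
\[
g=2\,du\,dz+\sum_{i=1}^{n-2}\sigma_i\,dx_i^2+\Bigl(\sum_{i<k}\sigma_ix_i^2\Bigr)du^2,\qquad\sigma_i=\pm1,
\]
and put $A_*=\langle du,dx_1,\dots,dx_{k-1}\rangle$. Its Killing fields include a Heisenberg algebra of dimension $2n-3$, the field $\partial_u$, and the rotations in the two groups of variables $x_i$. They act transitively and span $L_k+\binom{k+1}2$ dimensions. Again there is a proper homothety.

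In both families we have found $U_k$ conformal fields, and $R(x,v,x,v)$ has support $A_*$, of dimension $k$. If there were more conformal fields, then by Corollary \ref{C:index} the space $A$ of Proposition \ref{P:red2} would have dimension less than $k$. But $R$ and $W$ agree on isotropic planes, and isotropic lifts from $(A+A_*)^*$ exist because $\dim(A+A_*)<n/4$. This forces $A_*\subset A$, a contradiction. So the conformal count is exact. Because of the homothety, so is the count of Killing fields.

\begin{proof}[Proof of Theorem \ref{T:main}]
The models above show that $L_k,U_k\in\Sigma$. The rest follows from Corollary \ref{C:index}, since $L_j$ decreases with $j$.
\end{proof}

\subsection{The distribution of gaps}

\begin{proof}[Proof of Theorem \ref{T:count}]
We may assume that $n$ is large. Apply Lemmas \ref{L:aff}, \ref{L:proj} and \ref{L:prod}, padding with blocks of size $1$ or with the factor $N$. In all four geometries we obtain
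\begin{equation}\label{E:fill}
L_k+\sum_i\binom{t_i}2\in\Sigma\qquad\text{if }\ 3\le k\le n-2,\quad t_i\ge3,\quad\sum_it_i\le k-2 .
\end{equation}
In Lemma \ref{L:prod} the space forms used here have dimensions $n-k$ and $t_i-1$.

Every integer $r\ge18$ is a sum of numbers $\binom{t_i}2$ with $t_i\ge3$ and $\sum t_i\le\sqrt{2r}+O(r^{1/4})$. Indeed, $18$, $19$ and $20$ are sums of $3$'s and $10$'s. For larger $r$, subtract the largest $\binom t2\le r-18$. The remainder lies in $[18,18+t)$, and we repeat. Hence, for an absolute constant $C_1$,
\begin{equation}\label{E:int}
L_k+r\in\Sigma\qquad\text{for }\ 18\le r\le\tfrac12k^2-C_1k^{3/2},\quad3\le k\le n-2 .
\end{equation}
Choose an integer $k_1=\sqrt{2n}+O(n^{1/4})$ such that this upper limit is at least $n+19$ for all $k\ge k_1$. We have $L_{k-1}-L_k\le n+1$ and $L_{n-2}\le3n$. So \eqref{E:int} covers all integers from $4n$ to $L_{k_1}=D-\sqrt2\,n^{3/2}+O(n^{5/4})$. This proves (a).

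For $k\le k_1$, Theorem \ref{T:main} applies, and
\[
U_k-L_k=\tfrac12k^2+O(k),\qquad L_{k-1}-L_k=n+O(k).
\]
The values $L_k$, $U_k$ and $L_k+\binom t2$ from \eqref{E:fill} leave holes of length $O(k)$ in the $k$-th band. This proves (b).

By \eqref{E:int} and Theorem \ref{T:main}, for $k_0<k\le k_1$ the number of forbidden integers in $[L_k,L_{k-1})$ is $\max(0,n-\frac12k^2)+O(k^{3/2})$. Only $O(n)$ forbidden integers lie outside these intervals. The total is therefore
\[
\sum_{k\le\sqrt{2n}}\Bigl(n-\frac{k^2}2\Bigr)+O(n^{5/4})=\frac{2\sqrt2}3n^{3/2}+O(n^{5/4}).\qedhere
\]
\end{proof}

\begin{remark}\label{R:short}
The bands need not be contained in $\Sigma$. Consider metrics of even index $k$ with $4\le k\le p$. If $\fc=\fsp(A)$, then $\fh V=V$ and $\dim\ff=U_k$. Otherwise Proposition \ref{P:ann}(a) gives $\dim\ff\le U_k-k+1$. So when the $k$-th band is disjoint from the others, the $k-2$ integers just below $U_k$ are forbidden. In split signature this shows that the order $\sqrt n$ in Theorem \ref{T:count}(b) cannot be lowered.
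\end{remark}

\end{document}
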